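\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\begin{document}
\title{Half-Factorial Power Series Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Half-factorial, HFD, power series, Krull domain, sets of lengths}
\subjclass[2020]{Primary: 13F15, 13F25, 13A05, 13C20, 13B22}

\begin{abstract}
The Noetherian domains and the Krull domains whose polynomial rings are half-factorial have long been known. We solve the corresponding problem for formal power series in any finite number of variables. In particular, if $R$ is a UFD, then either $R[[x]]$ is a UFD or every finite nonempty set of integers greater than $1$ is a set of lengths in $R[[x]]$. If $R$ is an order in a number field, then $R[[x]]$ is half-factorial exactly when $R$ is half-factorial and has radical conductor. In two or more variables, a power series ring over a Noetherian domain is half-factorial exactly when it is integrally closed with class number at most $2$.
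\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an atomic domain. The \emph{set of lengths} of a nonzero nonunit $a\in R$ consists of the integers $n$ for which
\[
a=\pi_1\pi_2\cdots\pi_n
\]
with each $\pi_i$ irreducible. The \emph{elasticity} $\rho(R)$ is the supremum of the ratios of two lengths of one element, and $R$ is a \emph{half-factorial domain} (HFD) if every set of lengths is a singleton. The subject began with Carlitz's theorem \cite{Ca} that the half-factorial rings of algebraic integers are those of class number at most $2$.

A basic problem is to decide when half-factoriality survives the adjunction of an indeterminate. For polynomials the answer resembles Carlitz's theorem. Zaks \cite{Za} showed that if $R$ is a Krull domain, then $R[x]$ is an HFD if and only if $|\Cl(R)|\leq2$. Coykendall \cite{Co1} showed that $R$ must be integrally closed whenever $R[x]$ is an HFD, which settles the Noetherian case.

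For power series there has been no comparable theorem, and the known examples show that the answer must be different. The ring $\mathbb Z[\sqrt{-3}][[x]]$ is an HFD that is not integrally closed \cite{Co3}. Malcolmson and Okoh \cite{MO} found domains $R$ for which $R[[x]]$ is an HFD and $R[[x,y]]$ is not. Coykendall and Moles \cite{CM} proved that $R[[x]]$ is an HFD if $R$ is a half-factorial order whose conductor is a radical ideal of the ring of integers, and that half-factoriality of the order alone does not suffice. The question for orders is pursued further by Moles and Swanson \cite{MS}. There is a difficulty even for unique factorization domains. Samuel \cite{Sa} constructed Noetherian UFDs $R$ such that $R[[x]]$ is not a UFD, and one may ask whether $R[[x]]$ is then at least half-factorial.

In this paper we characterize the Krull domains, and the Noetherian domains, whose power series rings are half-factorial. No assumption is made on dimension, characteristic, or finiteness of the integral closure. One of our tools is Coykendall's \emph{boundary map} \cite{Co2}. For an HFD, this is the homomorphism $\partial$ from the multiplicative group of the quotient field to $\mathbb Z$ that sends units to $0$ and irreducibles to $1$.

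The second section treats Krull domains. We prove a moving lemma for divisors of $R[[x]]$ and combine it with a theorem of Kainrath \cite{Ka}. The result is that every finite nonempty subset of $\mathbb N_{\geq2}$ is a set of lengths in $R[[x]]$, unless $\Cl(R)\to\Cl(R[[x]])$ is an isomorphism of torsion groups (Theorem \ref{full}). In particular, a power series ring over a UFD is half-factorial only if it is factorial. We then determine when $R[[x]]$ is an HFD (Theorem \ref{krull}).

The third section compares a Noetherian domain $R$ with its integral closure $T$. We show that if $R[[x]]$ has finite elasticity, then $R_\m$ and $T_\m$ have the same maximal ideal for every maximal ideal $\m$ of $R$. Thus $R$ arises from $T$ by shrinking residue fields. If $R[[x]]$ is an HFD, then in addition the units of $T$ account for all of the shrinking. The proofs adapt two earlier devices: splitting an equation of integral dependence, as in \cite{Co1}, and counting the irreducible factors of a conducting element times a long product, as in the work of Boynton, Coykendall, Moles, and Morrow \cite[Proposition 2.4]{BCMM}.

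The fourth section shows that these necessary conditions are sufficient, which gives our main result (Theorem \ref{main}). It contains a squeeze theorem extending \cite[Theorem 3.5]{BCMM}. We then settle the case of orders (Corollary \ref{orders}) and show that Carlitz's criterion returns in two or more variables (Theorem \ref{several}).

\section{Power Series over Krull Domains}

In this section $R$ is a Krull domain with quotient field $K\neq R$, and $X$ is its set of height one primes. We put $A=R[[x]]$ and write $L\subseteq K((x))$ for the quotient field of $A$. We use the approximation theorem and other standard facts on Krull domains freely; see \cite{Fo}.

For $p\in X$ the ring $R_p[[x]]$ is regular local, hence a UFD, and $A=\bigcap_pR_p[[x]]$ is a Krull domain. A defining family of finite character contains all essential valuations \cite[Theorem 12.3]{Ma}. Hence, for every height one prime $Q$ of $A$, there are $p\in X$ and a prime element $\varpi$ of $R_p[[x]]$ such that $v_\varpi$ restricts on $L$ to a positive multiple of $v_Q$. We say that $\varpi$ \emph{lies over} $Q$.

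If $J$ is a nonzero fractional ideal of $R$, then $(A:JA)=J^{-1}[[x]]$, so $(JA)_v=J_v[[x]]$. This gives a homomorphism $\Cl(R)\to\Cl(A)$, which is seen to be injective by taking constant terms. We regard it as an inclusion. For normal Noetherian domains, the condition $\Cl(R)=\Cl(A)$ is the property of having a \emph{discrete divisor class group}, studied by Danilov \cite{Da}.

Let $\mathcal P\subseteq\Cl(A)$ be the set of classes containing height one primes. It contains $0$, the class of $xA$. The sets of lengths of $A$ are those of the monoid of zero-sum sequences over $\mathcal P$ \cite[Section 3.4]{GH}. Kainrath's theorem (\cite{Ka}, \cite[Theorem 7.4.1]{GH}) states that, over any infinite abelian group, every finite nonempty subset of $\mathbb N_{\geq2}$ is the set of lengths of a zero-sum sequence.

\begin{defn}
For a finite set $\Sigma\subseteq X$, let
\[
A^\Sigma=\{\theta\in L\cap K[[x]] : \theta\in R_p[[x]]\text{ for all }p\in X\setminus\Sigma\}.
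\]
An effective divisor of $A$ is \emph{carried by} $\Sigma$ if it is the divisor of poles of an element of the ring $A^\Sigma$. The set of classes of such divisors is denoted by $G_\Sigma$.
\end{defn}

Suppose that $\theta\in A^\Sigma$ has a pole at $P$. By approximation, some element of $\theta A$ has divisor of poles exactly $P$. Also, if the $\theta_i$ have distinct prime divisors of poles $P_i$, then $\sum\theta_i^{e_i}$ has divisor of poles $\sum e_iP_i$. So an effective divisor is carried by $\Sigma$ if and only if each of its prime components is a pole of some element of $A^\Sigma$. In particular $G_\Sigma$ is a monoid.

Every height one prime $P\neq xA$ contains some $f$ with $f(0)\neq0$. Then $1/f$ shows that $P$ is carried by $\{p\in X:f(0)\in p\}$. Thus $\Cl(A)$ is the union of the $G_\Sigma$. The prime $p[[x]]$ is carried by $\{p\}$, and only the zero divisor is carried by the empty set.

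We begin with the moving lemma.

\begin{lem}\label{move}
Let $E$ be carried by $\Sigma$. Then $E$ is linearly equivalent to an effective divisor $E'$, carried by $\Sigma$, such that either $E'$ is prime or every prime component of $E'$ is carried by a proper subset of $\Sigma$.
\end{lem}

\begin{proof}
We may assume $\Sigma\neq\emptyset$. Consider the $A$-module
\[
\mathcal L(E)=\{\varphi\in A^\Sigma:\varphi=0\text{ or }\dv\varphi+E\geq0\},
\]
which contains $1$. Since $xA$ does not occur in $E$, there is $f\in A$ with $f(0)\neq0$ and $f\mathcal L(E)\subseteq A$. So the constant terms of the elements of $\mathcal L(E)$ form a nonzero fractional ideal of $R$. Choose $\theta\in\mathcal L(E)$ such that $\theta(0)$ generates this ideal locally at every $p\in\Sigma$.

Let $p\in\Sigma$ and $\varphi\in\mathcal L(E)$. There are $r\in R$ and $s\in R\setminus p$ with $s\varphi(0)=r\theta(0)$. Then $\varphi_1=(s\varphi-r\theta)/x$ again lies in $\mathcal L(E)$, and $\varphi=(r/s)\theta+(x/s)\varphi_1$. Iterating, we obtain
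\[
\mathcal L(E)\subseteq\theta R_p[[x]]\qquad(p\in\Sigma).
\]
In particular $1/\theta\in R_p[[x]]$ for $p\in\Sigma$. Choose $\lambda\in R$ lying in exactly those $p\in\Sigma$ at which the coefficient of $x$ in $1/\theta$ is a unit. The coefficient of $x$ in $\pi=1/\theta+\lambda x$ is then a unit at every $p\in\Sigma$. Hence $\pi$ is a unit or a prime element in each of these rings $R_p[[x]]$.

The element $\eta=\theta\pi=1+\lambda x\theta$ lies in $\mathcal L(E)$ and is a unit of $A^\Sigma$. So $E'=E+\dv\eta$ is effective, and
\[
\mathcal L(E')=\eta^{-1}\mathcal L(E)\subseteq\pi^{-1}R_p[[x]]\qquad(p\in\Sigma).
\]
Since $E$ is carried by $\Sigma$, the minimum of each $v_P$ on $\mathcal L(E)$ is the negative of the coefficient of $P$ in $E$. The same therefore holds for $E'$, so $E'$ is carried by $\Sigma$.

Suppose that $E'$ is not prime, and let $P$ be a component of $E'$. There is a prime divisor $Q$ with $P+Q\leq E'$. Choose $\varphi,\psi\in A^\Sigma$ with divisors of poles $P$ and $Q$, respectively. Then $\varphi,\psi,\varphi\psi\in\mathcal L(E')$. Let $\varpi\in R_p[[x]]$ lie over $Q$. As $v_\varpi(\psi)<0$, we must have $p\in\Sigma$, the element $\pi$ is associated to $\varpi$, and $v_\varpi(\psi)=-1$. Now $v_\varpi(\varphi\psi)\geq-1$ gives $v_\varpi(\varphi)\geq0$, so $\varphi\in R_p[[x]]$. Thus $P$ is carried by $\Sigma\setminus\{p\}$.
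\end{proof}

Next we produce many classes from one class outside $\Cl(R)$. Let $\sigma$ be the substitution $x\mapsto x^2$. Since $A$ is free over $\sigma(A)$ with basis $1,x$, the operation $I\mapsto\sigma(I)A$ preserves divisorial ideals and induces an endomorphism $V$ of $\Cl(A)$. It is the identity on $\Cl(R)$. The operation takes $A\cap\theta^{-1}A$ to $A\cap\sigma(\theta)^{-1}A$, and $\sigma(A^\Sigma)\subseteq A^\Sigma$. Hence $V(G_\Sigma)\subseteq G_\Sigma$.

\begin{lem}\label{V}
The map $V$ is injective. If $V^j\xi=\xi$ for some $j\geq1$, then $\xi\in\Cl(R)$.
\end{lem}

\begin{proof}
Represent $\xi\in\Cl(A)$ by an integral divisorial ideal $I\not\subseteq xA$. Suppose first that $\sigma(I)A=gA$, and write $g=\sigma(g_0)+x\sigma(g_1)$ with $g_0,g_1\in I$. Then $\sigma(g_0)$ is a multiple of $g$ with the same nonzero constant term, so it generates $\sigma(I)A$. By faithful flatness $I=g_0A$. This proves injectivity.

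Now suppose that $I=\theta\tau(I)A$, where $\tau=\sigma^j$ and $\theta\in L$. Then $\theta$ is a unit of $K[[x]]$. The ideal $I_0$ of constant terms of $I$ satisfies $I_0=\theta(0)I_0$. As $R$ is completely integrally closed, $\theta(0)\in U(R)$, and we may assume $\theta(0)=1$. Put $\Theta=\prod_{i\geq0}\tau^i(\theta)\in1+xK[[x]]$. For $g\in I$ the elements
\[
\theta\,\tau(\theta)\cdots\tau^{i-1}(\theta)\,\tau^i(g)
\]
lie in $I$ and converge $x$-adically to $\Theta g(0)$. Divisorial ideals are closed in $K((x))$, being intersections of principal fractional ideals. Thus $\Theta I_0\subseteq I$, and in particular $\Theta\in L$.

The divisorial ideal $I'=\Theta^{-1}I\subseteq K[[x]]$ contains $I_0$, hence contains $(I_0)_v[[x]]$. If $g\in I'$, then $g(0)\in I_0$. Moreover $(g-g(0))/x\in I'$, because $xA$ does not occur in the divisor of $I'$. By induction all coefficients of $g$ lie in $I_0$. So $I'=(I_0)_v[[x]]$, and $\xi\in\Cl(R)$.
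\end{proof}

\begin{thm}\label{full}
Let $R$ be a Krull domain. If $\Cl(R[[x]])$ is not a torsion group, or if $\Cl(R[[x]])\neq\Cl(R)$, then every finite nonempty subset of $\mathbb N_{\geq2}$ is a set of lengths in $R[[x]]$.
\end{thm}

\begin{proof}
Suppose first that $\Cl(A)$ is not torsion. Call a class $g$ \emph{stable} if $ng\in\mathcal P$ for all $n\geq1$. If $g\in G_\Sigma$ is not stable, then by Lemma \ref{move} some positive multiple of $g$ is a sum of elements of monoids $G_{\Sigma'}$ with $\Sigma'\subsetneq\Sigma$. By induction on $|\Sigma|$, every class has a positive multiple that is a sum of stable classes.

Apply this to a class of infinite order and to its negative, and multiply to remove the torsion terms. We obtain a nonempty relation with positive coefficients among stable classes of infinite order. Choose such a relation with as few terms as possible, and absorb the coefficients into the classes. This gives stable classes $g_1,\dots,g_r$, with $r\geq2$ and $g_1+\cdots+g_r=0$. By minimality, a relation $\sum e_ig_i=0$ forces $e_1=\cdots=e_r$, as one sees by subtracting the least coefficient.

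Take a zero-sum sequence of integers, and let $n$ be the sum of its positive terms. Replace each term $s\geq0$ by $sg_1$ and each term $s<0$ by $|s|g_2$. Then append $n$ copies of each of $g_3,\dots,g_r$. The result is a zero-sum sequence over $\mathcal P$. Its zero-sum subsequences are exactly those obtained in the same way from zero-sum subsequences of the original sequence. So the two sequences have the same set of lengths, and Kainrath's theorem for $\mathbb Z$ applies.

Now suppose that $\Cl(A)$ is torsion and differs from $\Cl(R)$. Choose $\Sigma$ minimal with $G_\Sigma\not\subseteq\Cl(R)$. The monoid $G_\Sigma$ is a group, and $G_\Sigma\setminus\Cl(R)\subseteq\mathcal P$ by Lemma \ref{move}. Pick $\xi\in G_\Sigma$ whose image in $\Cl(A)/\Cl(R)$ has prime order $l$, and put $\eta=V\xi-\xi$. Then $l\eta=0$. The subgroup $N\subseteq G_\Sigma$ generated by the $V^i\eta$ is therefore a cyclic $\mathbb F_l[t]$-module, with $t$ acting as $V$.

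If $N$ were finite, then $V$ would permute it, and Lemma \ref{V} would give $\eta\in\Cl(R)$. Then $V\eta=\eta$ and $V^l\xi=\xi+l\eta=\xi$, contrary to the same lemma. So $N\cong\mathbb F_l[t]$. In particular $V-1$ is injective on $N$, whence $N\cap\Cl(R)=0$. Thus $N$ is an infinite group contained in $\mathcal P$, and Kainrath's theorem applies again.
\end{proof}

\begin{cor}\label{ufd}
Let $R$ be a UFD. Then either $R[[x]]$ is a UFD, or every finite nonempty subset of $\mathbb N_{\geq2}$ is a set of lengths in $R[[x]]$. The second alternative occurs for some Noetherian UFDs.
\end{cor}

\begin{proof}
Apply Theorem \ref{full} with $\Cl(R)=0$, and use Samuel's examples \cite{Sa}.
\end{proof}

To characterize half-factoriality we need to record how the height one primes of $R$ meet.

\begin{defn}
Two primes $p,q\in X$ are \emph{linked} if there are $p=p_1,p_2,\dots,p_r=q$ in $X$ with $p_i+p_{i+1}\neq R$ for all $i<r$.
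\end{defn}

\begin{thm}\label{krull}
Let $R$ be a Krull domain. Then $R[[x]]$ is an HFD if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] The natural map $\Cl(R)\to\Cl(R[[x]])$ is an isomorphism.
\item[(b)] $2\Cl(R)=0$, and the set $\mathcal B$ of nonzero classes containing height one primes of $R$ is linearly independent over $\mathbb F_2$.
\item[(c)] Any two linked nonprincipal height one primes of $R$ lie in the same class.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a)--(c). It suffices to show that $\mathcal P\subseteq\mathcal B\cup\{0\}$, for then the minimal zero-sum sequences over $\mathcal P$ are $(0)$ and the pairs $(g,g)$ with $g\in\mathcal B$.

Let $P\neq xA$ be a height one prime of $A$. By (a), $P=gJ[[x]]$ with $J$ a divisorial fractional ideal of $R$ and $g$ a unit of $K[[x]]$. The integral ideal $\mathfrak a=g(0)J$ has the same class as $P$. By (b), $(J^2)_v=cR$ for some $c$. So $f=cg^2$ generates $P^{(2)}$, and $f(0)$ generates $(\mathfrak a^2)_v$.

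Suppose that the height one primes containing $\mathfrak a$ are not all linked. Since each $p^{(2)}$ is principal, we can write $f(0)=b_1b_2$ with $b_1,b_2$ comaximal nonunits. Solving for one coefficient at a time gives $f=f_1f_2$ in $A$ with $f_i(0)=b_i$. Both $f_i$ are nonunit divisors of $f$, so they lie in $P$. This is impossible because they are comaximal. Hence the primes containing $\mathfrak a$ are all linked, and $[\mathfrak a]\in\mathcal B\cup\{0\}$ by (b) and (c).

Conversely, assume that $A$ is an HFD. By Theorem \ref{full}, (a) holds and $\Cl(A)$ is torsion. For $p\in X$, Lemma \ref{move} with $\Sigma=\{p\}$ shows that the cyclic group generated by $[p]$ lies in $\mathcal P$. If its order is $n\geq2$, then the sequence consisting of $n$ copies each of $[p]$ and $-[p]$ has lengths $2$ and $n$. So $n=2$, and $2\Cl(R)=0$. A minimal dependent subset of $\mathcal P\setminus\{0\}$ would be a minimal zero-sum sequence with $r\geq3$ terms, and its square would have lengths $2$ and $r$. So $\mathcal P\setminus\{0\}$ is independent. This proves (b). Since $\mathcal B$ generates $\Cl(R)$, it also gives $\mathcal P=\mathcal B\cup\{0\}$.

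Suppose that (c) fails. Choose distinct $p_1,\dots,p_r\in X$ with $p_i+p_{i+1}\neq R$ for $i<r$, and with $[p_1]$ and $[p_r]$ distinct and nonzero. Let $a_i$ generate $p_i^{(2)}$, and put $a=a_1\cdots a_r$ and $J=(p_1p_r)^{-1}$. Choose $t\in J$ with $v_{p_i}(t)=v_{p_i}(J)$ for all $i$. For $1\leq j\leq2^r$, the element $t_j=t+a^j$ has the same property. Put $k=2^r+2$.

Fix $j$ for the moment. The integral divisorial ideal $(a^k+t_jx)J^{-1}[[x]]$ has class $[p_1]+[p_r]\notin\mathcal P$. It is therefore the divisorial product of two proper integral divisorial ideals. By (a), we can write these as $g_1J_1^{-1}[[x]]$ and $g_2J_2^{-1}[[x]]$, where the $J_i$ are divisorial and
\[
(J_1J_2)_v=J,\qquad g_1g_2=a^k+t_jx,\qquad g_i=b_i+c_ix+\cdots\in J_i[[x]].
\]
The ideals of constant terms $\mathfrak a_i=b_iJ_i^{-1}$ are proper divisorial ideals of $R$ with divisorial product $a^kJ^{-1}$. Also
\[
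t_j=b_1c_2+b_2c_1.
\]
If some $p_l$ contained both $\mathfrak a_1$ and $\mathfrak a_2$, this equation would give $v_{p_l}(t_j)>v_{p_l}(J)$. So the sets $Y_i=\{l:p_l\supseteq\mathfrak a_i\}$ partition $\{1,\dots,r\}$ into two nonempty parts. Put $\alpha_i=\prod_{l\in Y_i}a_l$. Then $b_i\in\alpha_i^kJ_i$, and since $aJ\subseteq R$ we obtain $at_j\in(\alpha_1^k,\alpha_2^k)$.

Two indices $j<j'$ yield the same pair $(Y_1,Y_2)$. Subtracting, we find $y,z\in R$ with
\[
(\alpha_1\alpha_2)^{j+1}(1-a^{j'-j})=\alpha_1^ky+\alpha_2^kz.
\]
No height one prime contains both $\alpha_1$ and $\alpha_2$, so $\alpha_2^{j+1}\mid y$ and $\alpha_1^{j+1}\mid z$. As $k>j+1$, cancellation gives $1-a^{j'-j}\in(\alpha_1,\alpha_2)$, and hence $(\alpha_1,\alpha_2)=R$. But some consecutive indices $i,i+1$ lie in different parts, and then $(\alpha_1,\alpha_2)\subseteq p_i+p_{i+1}\neq R$. This contradiction proves (c).
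\end{proof}

\begin{cor}\label{linked}
Let $R$ be a Krull domain in which any two height one primes are linked, for instance a quasilocal Krull domain. Then $R[[x]]$ is an HFD if and only if $|\Cl(R[[x]])|\leq2$.
\end{cor}

\begin{proof}
If $R[[x]]$ is an HFD, then $|\mathcal B|\leq1$ by (c), so $|\Cl(R[[x]])|\leq2$ by (a) and (b). Conversely, every Krull domain of class number at most $2$ is an HFD.
\end{proof}

\begin{rem}\label{dedekind}
If $R$ is a Dedekind domain, then (c) is vacuous. Condition (a) also holds, since $R[[x]]$ is regular and $\operatorname{Pic}(R[[x]])=\operatorname{Pic}(R)$. So in this case $R[[x]]$ is an HFD if and only if (b) holds.
\end{rem}

\section{Comparison with the Integral Closure}

In this section $R$ is a Noetherian domain with quotient field $K\neq R$ and integral closure $T$. We put $A=R[[x]]$ and $B=T[[x]]$. The ring $A$ is Noetherian, hence atomic. We use two standard results, both found in \cite{SH}. First, $T$ is a Krull domain (the Mori--Nagata theorem). Second, every Noetherian local domain that is not a field is dominated by a discrete valuation ring (DVR) of its quotient field.

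For a power series $f$ and a prime $\p$ of its coefficient ring, let $o_\p(f)\in\mathbb N_0\cup\{\infty\}$ be the $x$-adic order of the reduction of $f$ modulo $\p$. Given polynomials $g_1,\dots,g_N$ and a set $Y\subseteq\{1,\dots,N\}$, we write $g_Y=\prod_{i\in Y}g_i$. We begin with a family of polynomials whose divisors can be controlled.

\begin{defn}
Let $M$ be a positive integer. A polynomial is \emph{$(a,M)$-special} if it has the form $a+x^nr$, where $r$ is a monic polynomial in $x^M$, $n\equiv1\pmod M$, and $n>M\deg_xr$.
\end{defn}

The first lemma is a form of the Eisenstein--Dumas criterion.

\begin{lem}\label{dumas}
Let $\mathcal V$ be a DVR with normalized valuation $v$. Let $a$ be a nonzero nonunit of $\mathcal V$ with $v(a)\mid M$, and let $g=a+x^nr\in\mathcal V[x]$ be $(a,M)$-special. Then $g$ is a prime element of $\mathcal V[[x]]$. If the nonleading coefficients of $r$ are nonunits, then $g$ is also irreducible over the quotient field of $\mathcal V$.
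\end{lem}

\begin{proof}
Let $e$ be the order of $g$ modulo the maximal ideal. Then $n\leq e\leq n+\deg r$ and $e\equiv1\pmod M$, so $e$ is coprime to $v(a)$. Consider the valuation
\[
w\Bigl(\sum c_ix^i\Bigr)=\min_i\bigl(e\,v(c_i)+i\,v(a)\bigr)
\]
on $\mathcal V[[x]]$. A term of $g$ with $n\leq i<e$ has value at least $e+(e-\deg r)v(a)\geq e\,v(a)$. It follows that $w(g)=e\,v(a)$.

Suppose that $g=g_1g_2$, and let $e_i$ be the order of $g_i$ modulo the maximal ideal. We have $w(g_i)\leq e\,v(g_i(0))$ and $w(g_i)\leq e_iv(a)$. Summing over $i$ shows that all these inequalities are equalities. So $e\mid e_1$, and since $e_1+e_2=e$, one factor is a unit. As $\mathcal V[[x]]$ is a UFD, $g$ is prime.

Under the last hypothesis, a nonconstant monic factor of $g$ over the quotient field lies in $\mathcal V[x]$ and reduces to a power of $x$. It is thus a nonunit of $\mathcal V[[x]]$, and the second assertion follows.
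\end{proof}

\begin{lem}\label{exact}
Let $\p\in\Spec R$ and $0\neq a\in\p$. There is a positive integer $M_\p$ such that the following holds for all positive multiples $M$ of $M_\p$.

Let $g_i=a+x^{n_i}r_i\in T[x]$, for $1\leq i\leq N$, be $(a,M)$-special, with product $G$. Assume that the nonleading coefficients of the $r_i$ lie in every prime of $T$ over $\p$, and that the $2^N$ polynomials $g_Y$ have distinct degrees. Let $0\neq c\in R$ satisfy $cG\in R[x]$. If $f\in A$ divides $cG$ in $R_\p[[x]]$ and $o_\p(f)<\infty$, then there is a set $Y$ with
\[
\deg g_Y=o_\p(f),\qquad g_Y\in R_\p[x],\qquad f(0)R_\p=a^{|Y|}R_\p.
\]
\end{lem}

\begin{proof}
Let $\widehat R$ be the completion of $R_\p$, and put $\Lambda=\widehat R\otimes_RK$. By flatness $\widehat R\subseteq\Lambda$, and $R$ embeds in $\widehat R/\q$ for each minimal prime $\q$ of $\widehat R$. For each such $\q$, choose a DVR of the quotient field $K_\q$ of $\widehat R/\q$ that dominates $\widehat R/\q$. It contains $T$, and its center on $T$ lies over $\p$. Let $M_\p$ be the product of the values of $a$ in these finitely many DVRs. By Lemma \ref{dumas}, each $g_i$ is irreducible over each $K_\q$. In particular the $g_i$ are distinct monic irreducibles of $K[x]$.

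By Weierstrass preparation, $f$ is associated in $\widehat R[[x]]$ to a distinguished polynomial $W$ of degree $o_\p(f)$. Uniqueness in Weierstrass division shows that $W$ divides $cG$ in $\widehat R[x]$. So $W$ divides $G$ in $\Lambda[x]$. The image of $W$ in $K_\q[x]$ is therefore some $g_Y$. The set $Y$ is determined by $\deg W$, so it does not depend on $\q$. Hence $W-g_Y$ is nilpotent in $\Lambda[x]$.

Since $g_Y$ and $G/g_Y$ are comaximal in $K[x]$, it follows that $W$ and $G/g_Y$ are comaximal in $\Lambda[x]$. Thus $W$ divides $g_Y$. Both are monic of the same degree, so $W=g_Y$. By faithful flatness, $\widehat R\cap K=R_\p$ and the equality $f(0)\widehat R=a^{|Y|}\widehat R$ descends to $R_\p$.
\end{proof}

The next lemma passes information from one prime to another.

\begin{lem}\label{osc}
Let $Z\subseteq\Spec R$ be closed and connected, with $s$ irreducible components. Let $G\in B$ satisfy $n\leq o_{\mathfrak P}(G)\leq n+d$ for all primes $\mathfrak P$ of $T$ lying over $Z$. If $f\in A$ divides $G$ in $B$, then $o_\p(f)$ is finite on $Z$, and $|o_\p(f)-o_\q(f)|\leq sd$ for all $\p,\q\in Z$.
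\end{lem}

\begin{proof}
Given $\p\subseteq\q$ in $Z$, choose primes $\mathfrak P\subseteq\mathfrak Q$ of $T$ over them. In passing from $\mathfrak P$ to $\mathfrak Q$, the orders of $f$ and $G/f$ do not decrease, and their finite sum increases by at most $d$. So $0\leq o_\q(f)-o_\p(f)\leq d$. Hence the order of $f$ varies by at most $d$ on each irreducible component of $Z$. Any two points of $Z$ are joined by a chain of at most $s$ such components.
\end{proof}

\begin{lem}\label{swap}
Let $0\neq bR=IJ$ with $I+J=R$, and let $G,H\in A$ have constant term $b$. Then $GH=FF'$, where $F,F'\in A$ have constant term $b$ and the following holds. In $R_\p[[x]]$, the elements $F,F'$ are associated to $G,H$, respectively, if $\p\supseteq I$, and to $H,G$, respectively, if $\p\supseteq J$.
\end{lem}

\begin{proof}
The ideals $I$ and $J$ are invertible. Put $R_1=\bigcup_nJ^{-n}$ and $R_2=\bigcup_nI^{-n}$. Since $I^n+J^n=R$, these rings satisfy $R_1\cap R_2=R$ and $R_1+R_2=R[1/b]$. Solving for one coefficient at a time, we write $H/G=u_1u_2$ with $u_i\in1+xR_i[[x]]$. Then $F=Gu_1=H/u_2$ and $F'=Gu_2=H/u_1$ lie in $R_1[[x]]\cap R_2[[x]]=A$. Finally, $R_1\subseteq R_\p$ if $\p\supseteq I$, and $R_2\subseteq R_\p$ if $\p\supseteq J$.
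\end{proof}

We can now draw a first consequence of finite elasticity. Here $\mathbf V(I)$ denotes the closed subset of $\Spec R$ defined by $I$.

\begin{prop}\label{conn}
Suppose that $\rho(A)<\infty$, and let $a_0$ be a nonzero nonunit of $R$. Then each connected component of $\mathbf V(a_0)$ has the form $\mathbf V(a)$ for some nonzero $a\in R$.
\end{prop}

\begin{proof}
Write $a_0R$ as a product of pairwise comaximal ideals, one for each connected component. These ideals are invertible, and it suffices to show that each has finite order in $\operatorname{Pic}(R)$. Suppose not. Then some nonempty product of positive powers of those of infinite order is principal. Choose such a product involving as few of them as possible. This gives
\[
aR=I_1I_2\cdots I_r,\qquad r\geq2,
\]
where the sets $Z_j=\mathbf V(I_j)$ are nonempty, connected, and disjoint. Moreover, if $\prod I_j^{e_j}$ is principal with all $e_j\geq0$, then the $e_j$ are all zero or all positive.

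Let $M$ be a common multiple of the integers $M_\p$ for $\p\in\Ass(R/aR)$. Given $N$, choose positive integers $n_1,\dots,n_N\equiv1\pmod M$ with distinct subset sums. Put
\[
G=\prod_{i=1}^N(a+x^{n_i}),\qquad H=a^N+x.
\]
Apply Lemma \ref{swap} with $I=I_1^N$ and $J=(I_2\cdots I_r)^N$ to get $GH=FF'$. We claim that $F$ and $F'$ are irreducible. Since $GH$ is a product of $N+1$ nonunits and $N$ is arbitrary, this will contradict $\rho(A)<\infty$.

Let $\Phi$ be $F$ or $F'$, and let $f$ be a nonunit divisor of $\Phi$ in $A$. The order of $\Phi$ is constant on each $Z_j$. By Lemma \ref{osc} with $d=0$, so is the order of $f$. If $\Phi$ is associated to $H$ along $Z_j$, then this order is $0$ or $1$. Accordingly, $f$ or $\Phi/f$ is a unit of $R_\p[[x]]$ for all $\p\in Z_j$, and we put $e_j=0$ or $e_j=N$. If $\Phi$ is associated to $G$ along $Z_j$, apply Lemma \ref{exact} at the primes in $Z_j\cap\Ass(R/aR)$. The set $Y$ is the same at all of them, and we put $e_j=|Y|$.

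The invertible ideals $f(0)R$ and $\prod I_j^{e_j}$ both contain $a^N$, and they agree locally at every prime in $\Ass(R/aR)$. An associated prime of either ideal contains $a$ and has a local ring of depth one, so it belongs to $\Ass(R/aR)$. Hence the two ideals are equal. Since $f$ is a nonunit, all $e_j$ are positive.

There is at least one $Z_j$ along which $\Phi$ is associated to $H$. There $\Phi$ has order $1$, and we have just shown that every nonunit divisor of $\Phi$ has order $1$ there too. So $\Phi$ is irreducible.
\end{proof}

For $0\neq a\in R$, let $\nu(a)=\sum_pv_p(a)$, where $p$ runs over the height one primes of $T$.

\begin{lem}\label{count}
Let $0\neq a\in R$, and let $G\in T[x]$ be monic. If $aG=f_1\cdots f_k$ with all $f_j\in A$, then all but at most $\nu(a)$ of the $f_j$ divide $G$ in $B$.
\end{lem}

\begin{proof}
Extend each $v_p$ to a valuation on $B$ by taking the minimum over the coefficients. Then $\sum_jv_p(f_j)=v_p(a)$. So all but at most $\nu(a)$ of the $f_j$ have value $0$ at every $p$. For such a factor, $v_p(aG/f_j)=v_p(a)$ for all $p$. As $T$ is a Krull domain, $G/f_j\in B$.
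\end{proof}

The following is the key step in the Noetherian case.

\begin{thm}\label{M}
Let $R$ be a Noetherian domain with integral closure $T$. If $\rho(R[[x]])<\infty$, then the following condition holds.
\begin{enumerate}
\item[(M)] For every maximal ideal $\m$ of $R$, the ring $T_\m$ is quasilocal with maximal ideal $\m R_\m$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathfrak M$ be a maximal ideal of $T$ over $\m$. It suffices to prove that $\mathfrak M\subseteq R_\m$, for then $\mathfrak MT_\m=\m R_\m$ for every such $\mathfrak M$. Suppose that $\alpha\in\mathfrak M\setminus R_\m$.

Choose $0\neq a_0\in R$ with $a_0\alpha\in R$; necessarily $a_0\in\m$. Write $a_0R=IJ$, where $I+J=R$ and $Z=\mathbf V(I)$ is the connected component of $\mathbf V(a_0)$ containing $\m$. After multiplying $\alpha$ by an element of $J\setminus\m$, we have $I\alpha\subseteq R$. Put $S=R[\alpha]$. The finitely generated module $S/R$ is supported in $Z$. By Proposition \ref{conn}, and after taking a power, we can fix $0\neq a\in R$ with
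\[
\mathbf V(a)=Z,\qquad aS\subseteq R.
\]
Let $s$ be the number of irreducible components of $Z$.

We choose a monic $q\in R[y]$ with $q(\alpha)=0$ and a positive integer $M$ divisible by $v_p(a)$ for every height one prime $p$ of $T$ containing $a$. We impose further requirements according to two cases.

\emph{Case 1: $\alpha$ lies outside some maximal ideal $\mathfrak M'$ of $T$ over $\m$.} Choose DVRs $\mathcal V,\mathcal V'$ of $K$ dominating $S_{\mathfrak M\cap S}$ and $S_{\mathfrak M'\cap S}$, respectively. Both contain $T$. We require $M$ to be divisible by the values of $a$ in $\mathcal V$ and $\mathcal V'$.

\emph{Case 2: $\alpha$ lies in every maximal ideal of $T$ over $\m$.} Then $\alpha\in\sqrt{\m T}$, so we can take the nonleading coefficients of $q$ in $\m$ \cite[Lemma 5.14]{AM}. We require $M$ to be divisible by the integer $M_\m$ of Lemma \ref{exact}.

In both cases write $q=rr^*$, where $r=y-\alpha$ and $r^*\in S[y]$. Both factors are monic of positive degree, since $\alpha\notin R$. Let $N\geq1$ be arbitrary, and put $D=N^2M\deg q$. Choose $n_1,\dots,n_N\equiv1\pmod M$ with
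\[
n_1>(M+s)D,\qquad n_{i+1}>n_1+\cdots+n_i+D.
\]
Then the sums $\sum_{i\in Y}n_i$ for distinct sets $Y$ differ by more than $D$. The polynomials
\[
g_i=a+x^{n_i}r(x^{iM}),\qquad g_i^*=a+x^{n_i}r^*(x^{iM})
\]
lie in $S[x]$ and are $(a,M)$-special. Since $aS\subseteq R$ and $q\in R[y]$, each $g_ig_i^*$ is a nonunit of $A$. Consider the identity
\[
\Bigl(a\prod_{i=1}^Ng_i\Bigr)\Bigl(a\prod_{i=1}^Ng_i^*\Bigr)=a^2\prod_{i=1}^N(g_ig_i^*)
\]
in $A$. We claim that every factorization of either factor on the left has length at most $\nu(a)$. This gives $\rho(A)\geq N/(2\nu(a))$ for all $N$, a contradiction.

To prove the claim, let $h$ be $r$ or $r^*$, and put $h_i=a+x^{n_i}h(x^{iM})$ and $G=\prod h_i$. If the claim fails for $aG$, then by Lemma \ref{count} some irreducible factor $f$ of $aG$ in $A$ divides $G$ in $B$. Its constant term is a nonunit divisor of $a^N$ in $T$, so it lies in a height one prime $p$ of $T$ containing $a$. By Lemma \ref{dumas}, some $h_i$ divides $f$ in $T_p[[x]]$. Hence $o_p(f)\geq n_1>sD$. At primes of $T$ over $Z$, the order of $G$ lies between $\sum n_i$ and $\sum n_i+D$. Lemma \ref{osc} therefore gives
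\[
0<o_\m(f)<\infty.
\]

In Case 1, let $\delta$ and $\delta'$ be the orders of $h$ modulo the maximal ideals of $\mathcal V$ and $\mathcal V'$. They are $1$ and $0$ if $h=r$, and they are $o_\m(q)-1$ and $o_\m(q)$ if $h=r^*$. So $\delta\neq\delta'$. By Lemma \ref{dumas}, $f$ is associated to some $h_Y$ in $\mathcal V[[x]]$ and to some $h_{Y'}$ in $\mathcal V'[[x]]$. Both DVRs are centered on $\m$, so
\[
\sum_{i\in Y}(n_i+iM\delta)=o_\m(f)=\sum_{i\in Y'}(n_i+iM\delta').
\]
The choice of the $n_i$ forces $Y=Y'$. This set is nonempty, so $\delta=\delta'$, a contradiction.

In Case 2, the nonleading coefficients of $h$ lie in every prime of $T$ over $\m$, and the $h_Y$ have distinct degrees. Lemma \ref{exact} gives a nonempty $Y$ with $h_Y\in R_\m[x]$. Since $aS\subseteq R$, it follows that
\[
\prod_{i\in Y}h(x^{iM})\in R_\m[x].
\]
Write $h=y^d+\gamma y^{d-1}+\cdots$. In the last product, the coefficient lying $M\min Y$ degrees below the top is $\gamma$. But $\gamma\in\pm\alpha+R$, so $\gamma\notin R_\m$. This contradiction proves the claim.
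\end{proof}

Assume now that (M) holds. For each maximal ideal $\m$ of $R$, let $k_\m\subseteq\ell_\m$ be the residue fields of $R_\m\subseteq T_\m$. We write $t_\m\in\ell_\m$ for the residue of $t\in T$, and use the same notation for power series. The ring $R_\m$ is the preimage of $k_\m$ in $T_\m$. Hence
\[
A=\{g\in B:g_\m\in k_\m[[x]]\text{ for all }\m\}.
\]

Let $\mathcal S$ be the set of $\m$ with $k_\m\neq\ell_\m$. It may be infinite, but a nonzero $a\in R$ lies in only finitely many of its members. Indeed, let $a\in\m\in\mathcal S$ and $t\in T_\m\setminus R_\m$. Then $at$ is a nonzero element of $R_\m/aR_\m$ killed by $\m$, so $\m\in\Ass(R/aR)$. Writing elements of $T$ as fractions, we obtain the first of the following two facts.
\begin{enumerate}
\item[(i)] If $0\neq t\in T$, then $t_\m\in k_\m^\times$ for all but finitely many $\m\in\mathcal S$.
\item[(ii)] If $\lambda\in\ell_\m$, then there is $t\in T$ with $t_\m=\lambda$ and $t_\n\in k_\n$ for all $\n\neq\m$.
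\end{enumerate}
For (ii), take any lift of $\lambda$. Multiply it by an element of $R$ that is $1$ modulo $\m$ and lies in the finitely many other maximal ideals at which the requirement fails.

By (i), reduction defines the homomorphism in the next statement.

\begin{prop}\label{U}
If $A$ is an HFD, then (M) holds, and so does the following condition.
\begin{enumerate}
\item[(U)] The natural map $U(T)\to\bigoplus_\m\ell_\m^\times/k_\m^\times$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
Condition (M) holds by Theorem \ref{M}. Fix $\m$ and $\lambda\in\ell_\m\setminus k_\m$, and consider the ring
\[
S=\{t\in T:t_\n\in k_\n\text{ for all }\n\neq\m\}.
\]
By (ii), there is $\beta\in S$ with $\beta_\m=\lambda$. By Proposition \ref{conn}, there is a nonzero $a\in\m$ with $\mathbf V(a)$ connected, say with $s$ irreducible components. By (M), $aS\subseteq R$.

Choose a monic $q\in R[y]$ with $q(-\beta)=0$, and write $q=rr^*$ with $r=y+\beta$ and $r^*\in S[y]$. Let $M$ be a common multiple of the nonzero values $v_p(a)$ at height one primes of $T$. Put $k=2\nu(a)+1$ and $D=kM\deg q$, and choose $n\equiv1\pmod M$ with $n>(M+s+1)D$. The polynomials
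\[
g=a+x^nr(x^M),\qquad g^*=a+x^nr^*(x^M)
\]
are $(a,M)$-special, and $gg^*$ is a nonunit of $A$. If $\partial$ is the boundary map of $A$, then
\[
\partial(ag^k)+\partial\bigl(a(g^*)^k\bigr)\geq k>2\nu(a).
\]
By Lemma \ref{count}, there are $h\in\{g,g^*\}$ and an irreducible $f\in A$ that divides $h^k$ in $B$.

Let $p$ be a height one prime of $T$ containing $a$. By Lemma \ref{dumas}, $f$ is associated in $T_p[[x]]$ to $h^{e_p}$ for some $0\leq e_p\leq k$. Hence $e_pn\leq o_p(f)\leq e_pn+D$. For two such primes, Lemma \ref{osc} gives $|e_p-e_{p'}|n\leq(s+1)D<n$. So the $e_p$ have a common value $e$. At height one primes not containing $a$, both $f$ and $h$ are units. Therefore $u=f/h^e$ is a unit of every $T_p[[x]]$, and so $u\in U(B)$.

For $\n\neq\m$, we have $f_\n,h_\n\in k_\n[[x]]$, and $h_\n\neq0$ because $h$ is monic. Thus $u_\n\in k_\n((x))\cap\ell_\n[[x]]=k_\n[[x]]$, and likewise for $u^{-1}$. So $u^{\pm1}\in S[[x]]$, and $au^j\in A$ for every $j\in\mathbb Z$. The inequalities $\partial(a)+j\partial(u)\geq0$ force $\partial(u)=0$. Then $1=\partial(f)=e\,\partial(h)$, so $e=1$ and $uh\in A$.

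The lowest nonzero coefficient of $g_\m$ is $\lambda$. That of $g^*_\m$ lies in $\lambda^{-1}k_\m^\times$, because $rr^*\in R[y]$. Since $uh\in A$, we conclude that $u(0)_\m\in\lambda^{\pm1}k_\m^\times$, while $u(0)_\n\in k_\n^\times$ for $\n\neq\m$. As $\m$ and $\lambda$ were arbitrary, (U) follows.
\end{proof}

\section{The Characterization Theorem}

We keep the notation of the previous section. Conditions (M) and (U) make the arithmetic of $R[[x]]$ agree with that of $T[[x]]$. For orders in number fields, the corresponding equality of elasticities is due to Coykendall and Moles \cite{CM}.

\begin{prop}\label{transfer}
Suppose that (M) and (U) hold, and let $S$ be a ring with $R\subseteq S\subseteq T$. Then $S[[x]]$ is atomic and has the same sets of lengths as $T[[x]]$.
\end{prop}

\begin{proof}
Call a family $(\varphi_\m)_{\m\in\mathcal S}$ of units $\varphi_\m\in\ell_\m[[x]]$ \emph{admissible} if, for each $n$, the coefficient of $x^n$ in $\varphi_\m$ lies in $k_\m$ for all but finitely many $\m$. These families form a group. We claim that for each of them there is $u\in U(B)$ with
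\[
u_\m\in\varphi_\m\,U(k_\m[[x]])\qquad\text{for all }\m\in\mathcal S.
\]
By (U), we may assume that all $\varphi_\m(0)=1$. Suppose inductively that $\varphi_\m\equiv1+\lambda_\m x^n\pmod{x^{n+1}}$ for all $\m$, where $n\geq1$. By (ii), there is $t\in T$ with $\lambda_\m-t_\m\in k_\m$ for all $\m$. Dividing $\varphi_\m$ by
\[
(1+t_\m x^n)\bigl(1+(\lambda_\m-t_\m)x^n\bigr)
\]
gives an admissible family congruent to $1$ modulo $x^{n+1}$. The product of the successive factors $1+tx^n$ converges to the required $u$.

Put $C=S[[x]]$. By (M), $S_\m$ is the preimage in $T_\m$ of a ring $k'_\m$ between $k_\m$ and $\ell_\m$. This ring is a field because $\ell_\m/k_\m$ is algebraic. Hence $C$ consists of the $g\in B$ with $g_\m\in k'_\m[[x]]$ for all $\m\in\mathcal S$. By integrality, $U(B)\cap C=U(C)$.

Let $0\neq g\in B$. Whenever $g_\m\neq0$, write $g_\m=x^{d_\m}\varphi_\m$ with $\varphi_\m$ a unit. By (i), for all but finitely many $\m\in\mathcal S$ we have $g_\m\neq0$, with $d_\m$ equal to the $x$-adic order of $g$. So the family $(\varphi_\m)$ is admissible, however we choose the finitely many missing members. The corresponding unit $u$ satisfies $u^{-1}g\in A$. In particular $B=U(B)C$.

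Suppose in addition that $0\neq h\in B$ and $gh\in C$. Where $g_\m=0$, choose $\varphi_\m$ so that $\varphi_\m h_\m$ is zero or a power of $x$. At those $\m$ we then have $(uh)_\m\in k_\m[[x]]$. At the others,
\[
(uh)_\m=(gh)_\m/(u^{-1}g)_\m\in k'_\m((x))\cap\ell_\m[[x]]=k'_\m[[x]].
\]
So $gh=(u^{-1}g)(uh)$ is a factorization in $C$.

We have shown that the inclusion $C\setminus\{0\}\to B\setminus\{0\}$ is a transfer homomorphism. Since $B$ is a Krull domain, the conclusion follows from \cite[Proposition 3.2.3]{GH}.
\end{proof}

\begin{thm}\label{main}
Let $R$ be a Noetherian domain with integral closure $T$. Then $R[[x]]$ is an HFD if and only if the following conditions hold.
\begin{enumerate}
\item For every maximal ideal $\m$ of $R$, the ring $T_\m$ is quasilocal with maximal ideal $\m R_\m$.
\item The natural map $U(T)\to\bigoplus_\m(T/\m T)^\times/(R/\m)^\times$ is surjective.
\item The natural map $\Cl(T)\to\Cl(T[[x]])$ is an isomorphism.
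\item $2\Cl(T)=0$, and the nonzero classes containing height one primes of $T$ form a linearly independent set over $\mathbb F_2$.
\item Any two linked nonprincipal height one primes of $T$ lie in the same class.
\end{enumerate}
In this case, $S$ and $S[[x]]$ are HFDs for every ring $S$ with $R\subseteq S\subseteq T$.
\end{thm}

\begin{proof}
The case of a field is trivial. Conditions (1) and (2) are (M) and (U). By Theorem \ref{krull}, conditions (3)--(5) say that $T[[x]]$ is an HFD.

If $R[[x]]$ is an HFD, then (1) and (2) hold by Proposition \ref{U}, and $T[[x]]$ is an HFD by Proposition \ref{transfer}. Conversely, if (1)--(5) hold, then Proposition \ref{transfer} shows that $S[[x]]$ is an HFD for every intermediate ring $S$, including $R$.

Finally, a domain $S$ is an HFD whenever $S[[x]]$ is. Indeed, nonunits of $S$ remain nonunits in $S[[x]]$, so decompositions of an element into nonunits have bounded length and $S$ is atomic. Taking constant terms shows that irreducibles of $S$ remain irreducible.
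\end{proof}

For orders, the theorem shows that the sufficient condition of \cite{CM} is also necessary.

\begin{cor}\label{orders}
Let $R$ be an order in a ring of algebraic integers $T$. The following conditions are equivalent.
\begin{enumerate}
\item $R[[x]]$ is an HFD.
\item $R$ is an HFD and the conductor $(R:T)$ is a radical ideal of $T$.
\end{enumerate}
Moreover, if the conductor is not a radical ideal of $T$, then $\rho(R[[x]])=\infty$.
\end{cor}

\begin{proof}
If $\rho(R[[x]])<\infty$, then by Theorem \ref{M} each $(R:T)_\m=(R_\m:T_\m)$ is either $T_\m$ or its maximal ideal. This proves the last assertion. Together with Theorem \ref{main}, it also proves $(1)\Rightarrow(2)$.

The converse is proved in \cite{CM}, and it can also be read off from Theorem \ref{main}. If $R$ is an HFD, then $|\Cl(T)|\leq2$ and $T=U(T)R$ by Rago's theorem \cite[Theorem 1.1]{Ra}. The last equality implies that distinct maximal ideals of $T$ have distinct contractions, so a radical conductor gives (M). The set $\mathcal S$ is finite, so (U) follows from $T=U(T)R$ and the Chinese Remainder Theorem. The remaining conditions hold by Remark \ref{dedekind}.
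\end{proof}

With a second variable, both the failure of integral closure and the larger class groups permitted by Theorem \ref{main} are excluded.

\begin{thm}\label{several}
Let $R$ be a Noetherian domain or a Krull domain, and let $n\geq2$. The following conditions are equivalent.
\begin{enumerate}
\item $R[[x_1,\dots,x_n]]$ is an HFD.
\item $R[[x_1,\dots,x_n]]$ is a Krull domain of class number at most $2$.
\item $R$ is a Krull domain, $|\Cl(R)|\leq2$, and $\Cl(R)\to\Cl(R[[x_1,\dots,x_n]])$ is an isomorphism.
\end{enumerate}
Moreover, if $R$ is Noetherian and not integrally closed, then $R[[x_1,\dots,x_n]]$ has infinite elasticity.
\end{thm}

\begin{proof}
Put $R'=R[[x_1,\dots,x_{n-1}]]$. Suppose that $R$ is Noetherian and $\rho(R'[[x_n]])<\infty$. Let $\alpha$ lie in the integral closure of $R$, and let $\m$ be a maximal ideal of $R$. Then $\alpha$ also lies in the integral closure of $R'$. Theorem \ref{M}, applied to $R'$ at $\m'=(\m,x_1,\dots,x_{n-1})$, gives
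\[
\alpha x_1\in R'_{\m'}\subseteq R_\m[[x_1,\dots,x_{n-1}]].
\]
So $\alpha\in R_\m$ for every $\m$, and $R$ is integrally closed. This proves the last assertion.

Now assume (1). By the previous paragraph, $R$ is a Krull domain in either case, and hence so is $R'$. The height one prime $x_1R'$ lies in the Jacobson radical of $R'$, so any two height one primes of $R'$ are linked through it. Corollary \ref{linked} gives (2). Each $R[[x_1,\dots,x_j]]$ with $j\leq n$ is an HFD, by the last paragraph of the proof of Theorem \ref{main}. Applying Theorem \ref{krull}(a) one variable at a time then gives (3). The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are immediate.
\end{proof}

\end{document}
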